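\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,a4wide,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\hth}{{\hat\theta}}
\newcommand{\br}[1]{\langle #1\rangle_\theta}
\newcommand{\hbr}[1]{\langle #1\rangle_\hth}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\rphis}[5]{\,_{#1}\varphi_{#2}\left(\genfrac{.}{.}{0pt}{}{#3}{#4}\ ;#5\right)}

\begin{document}
\title[Dualities for open dynamic ASIP]{Askey--Wilson dualities for the dynamic asymmetric inclusion process with open boundaries}
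\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Askey--Wilson duality of the dynamic asymmetric inclusion process (ASIP) is extended from closed boundaries to particle reservoirs. Each reservoir contributes a non-polynomial Askey--Wilson function to the duality function. Special cases are dualities for open dynamic ASEP, and an explicit self-duality for the boundary-driven ASIP and ASEP with four arbitrary boundary rates. For dynamic ASIP with closed boundaries or one reservoir, these functions generate all dualities that hold bond by bond.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to couple the dynamic asymmetric inclusion process (dynamic ASIP) to reservoirs and to determine the dualities of the resulting process. Dynamic ASIP was introduced by Wagenaar \cite{W} as a deformation of ASIP \cite{CGRS} whose rates depend on a height function. His main theorem \cite[Theorem 2.9]{W} is a duality between two such processes with closed boundaries, given by a nested product of Askey--Wilson polynomials. We prove that the same product, multiplied by one factor for each reservoir, is a duality function when particles can enter and leave the system.

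Dualities of dynamic processes go back to Borodin and Corwin \cite{BoCo}, who treated Borodin's dynamic exclusion process (dynamic ASEP, \cite{Bo}). Carinci, Franceschini and Groenevelt \cite{CFG} found $q$-Krawtchouk and $q$-Meixner dualities for ASEP and ASIP. Groenevelt and Wagenaar found $q$-Racah dualities for generalized dynamic ASEP \cite{GW1} and, after \cite{W}, dualities given by rational functions of $q$-Racah type \cite{GW2}. None of these processes has reservoirs. Opening the boundaries of a dynamic process is suggested as a problem in \cite[Section 1.1]{GW1}.

Reservoirs are an obstacle already for non-dynamic asymmetric processes. For open ASEP, Kuan \cite{Ku1,Ku2} obtained self-dualities with one open end, and Sch\"utz \cite{Sch} obtained a reverse duality on a submanifold of the boundary rates. The duality of Barraquand and Corwin \cite{BC} assumes Liggett's condition on these rates. Ohkubo \cite{Oh} allows general rates, at the price of a complicated dual dynamics at the boundary. Reservoirs for the asymmetric Brownian energy process are treated in \cite{CCF}, and matrix product intertwiners between open symmetric exclusion processes in \cite{FGLV}. We know of no earlier duality for a dynamic inclusion or exclusion process with reservoirs.

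Our proof does not use the quantum algebra of \cite{GW1,W}. We show that a product of two functions satisfies the duality relation on one bond whenever each factor satisfies a first order system of contiguous relations. The polynomial solutions of this system describe sites, and the other solutions describe reservoirs. The latter are Askey--Wilson functions \cite{IR,KS}. Contiguous relations for Askey--Wilson polynomials and functions are classical \cite{IR,KM}, and nested products of Askey--Wilson functions occur in representation theory \cite{Gr}. We derive the relations we need directly. The only $q$-series result that we import is Sears' transformation.

In more detail, the results are as follows.
\begin{itemize}
\item Each end of the lattice receives a three-parameter family of reservoirs. Theorem \ref{thm:main} gives a duality between two such systems, whose dynamic parameters are unrelated. With the reservoirs switched off, this is the theorem of \cite{W}.
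\item The same statement covers exclusion processes and non-dynamic processes, see Table \ref{tab:dual}. In particular, the boundary-driven ASIP and ASEP, together with their integrated currents, are self-dual for all values of the four boundary rates (Corollary \ref{cor:bessel}).
\item The family cannot be enlarged. For dynamic ASIP with closed boundaries or one reservoir, it generates every duality that holds on each bond separately (Theorem \ref{thm:complete}).
\item Particle numbers are no longer conserved and the duality functions are unbounded, so a duality of generators need not give an identity of expectations. Theorem \ref{thm:process} proves this identity for dynamic ASIP with one reservoir and for the boundary-driven ASIP and ASEP, under inequalities on the rates.
\end{itemize}

\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
Duality & Factor for a site & Factor for a reservoir\\ \hline
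Open dynamic ASIP & Askey--Wilson polynomial & Askey--Wilson function\\ \hline
Open dynamic ASEP & $q$-Racah polynomial & Askey--Wilson function\\ \hline
Boundary-driven ASIP & $q$-Meixner polynomial & $q$-Bessel function\\ \hline
Boundary-driven ASEP & quantum $q$-Krawtchouk polynomial & $q$-Bessel function\\ \hline
\end{tabular}
\smallskip
\caption{Dualities with open boundaries. The middle column is known from the closed processes \cite{CFG,GW1,W}.}\label{tab:dual}
\end{table}

\subsection{Outlook}
Three questions remain open. We do not prove orthogonality relations for the open duality functions. Outside the cases of Theorem \ref{thm:process}, our open dualities are statements about generators only. Finally, in the parameter range of \cite{W} the height function has to stay away from a pole of the rates, and for that reason we open only one end in this range.

\subsection{Outline of the paper}
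Section \ref{sec:open} defines the processes and states the duality and completeness theorems. Section \ref{sec:special} contains special cases and the identity of expectations. The contiguous relations are studied in Section \ref{sec:contig}, and the two theorems of Section \ref{sec:open} are proved in Section \ref{sec:proofs}. The growth estimates are in the Appendix.

\subsection{Preliminaries and notations}
As in \cite{W}, a function $D(h,g)$ is a duality function between generators $L$ and $\hat L$ if
\[
[LD(\cdot,g)](h)=[\hat LD(h,\cdot)](g)
\]
for all states $h,g$. We abbreviate this to $LD=\hat LD$. Our generators have finitely many jumps from each state, so they act on arbitrary functions.

Fix $0<q<1$, let $\kappa=q^{-1}-q$, and put
\[
\br{s}=\frac{q^{-s}-\theta q^s}{\kappa},\qquad \mu_\theta(s)=\frac{q^{-s}+\theta q^s}{\kappa^2},\qquad [s]=\langle s\rangle_1,\qquad \mu=\mu_1 .
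\]
Expanding both sides gives
\begin{align}
\mu_\theta(s+t)-\mu_\theta(s-t)&=\br{s}[t],\label{eq:id1}\\
[s]\mu(h+t)+[t]\mu(h-s)&=[s+t]\mu(h).\label{eq:id2}
\end{align}
The notation for $q$-series is that of \cite{GR}. The symbol $\Gamma$ always denotes the meromorphic function
\[
\Gamma(s)=\frac{q^{-s(s-1)/2}\kappa^{-s}}{(q^{2s};q^2)_\infty},
\]
which satisfies $\Gamma(s+1)=[s]\Gamma(s)$ and $1/\Gamma(0)=0$. For $m\in\C$ we write $[s]_m=\Gamma(s+m)/\Gamma(s)$. The letters $\ep,\delta,\sigma$ are signs, identified with $\pm1$. The sum of the entries of a vector $\zeta$ is $|\zeta|$.

\section{Open dynamic ASIP}\label{sec:open}
\subsection{Definition}
Let $\vec k=(k_1,\dots,k_M)$ with $k_j>0$. A state is a height function $h=(h_0,\dots,h_M)$ with
\[
h_0\in2\Z,\qquad h_j=h_{j-1}+k_j+2\zeta_j,\qquad \zeta_j\in\Z_{\ge0}.
\]
Here $\zeta_j$ is the number of particles on site $j$. The move $h_j\to h_j-2$ takes a particle from $j$ to $j+1$, and $h_j\to h_j+2$ takes one from $j+1$ to $j$, where $0$ and $M+1$ are the reservoirs. Thus $h_0$ records the integrated current through the left boundary.

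For a triple $\ba=(a_+,a_0,a_-)$ define
\[
\ell^\ep_\theta(s;\ba)=a_\ep q^{-s}+a_0+\theta a_{-\ep}q^{s}.
\]

\begin{Definition}[Open dynamic ASIP]
The generator with dynamic parameter $\theta$ and reservoirs $\ba,\bb$ is $L=L_0+\dots+L_M$, where
\[
[L_jf](h)=\sum_{\ep=\pm}R_j^\ep\big[f(\dots,h_j+2\ep,\dots)-f(h)\big],\qquad
R_j^\ep=\frac{A_j^\ep B_j^\ep}{\br{h_j}\br{h_j+\ep}},
\]
and
\begin{align*}
A_0^\ep&=\ell_\theta^\ep(h_0;\ba), & A_j^\ep&=\mu_\theta(h_j+\ep k_j)-\mu_\theta(h_{j-1}) &&(j\ge1),\\
B_M^\ep&=\ell_\theta^\ep(h_M;\bb), & B_j^\ep&=\mu_\theta(h_{j+1})-\mu_\theta(h_j+\ep k_{j+1}) &&(j<M).
\end{align*}
If $\ba=0$, the left end is closed: we set $L_0=0$ and fix $h_0=0$. If $\bb=0$, we set $L_M=0$.
\end{Definition}

We always assume that the denominators of the remaining $L_j$ do not vanish on the state space. By \eqref{eq:id1},
\begin{align*}
A_j^-&=[\zeta_j]\br{h_{j-1}+\zeta_j}, & B_j^-&=[\zeta_{j+1}+k_{j+1}]\br{h_j+\zeta_{j+1}},\\
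A_j^+&=[\zeta_j+k_j]\br{h_j-\zeta_j}, & B_j^+&=[\zeta_{j+1}]\br{h_{j+1}-\zeta_{j+1}}.
\end{align*}
If $\theta=q^{2\lambda}$, then $\br{s}=q^\lambda[s+\lambda]$, and the rates for $0<j<M$ are those of $\mathrm{ASIP}_{\mathsf L}(q,\vec k,\lambda)$ in \cite{W}. For $\theta=0$ they are those of $\mathrm{ASIP}(q,\vec k)$. The factorizations show that all rates are nonnegative in regimes I--III of Table \ref{tab:regimes}. In regime I the assumption on the denominators excludes at most $2M$ values of $\lambda$.

\begin{table}[h]
\begin{tabular}{|l|l|l|l|}
\hline
 & Process & Dynamic parameter & Reservoirs\\ \hline
I & dynamic ASIP, one reservoir & $\theta=q^{2\lambda}$, $\lambda>-1$ & $\ba=0$;\ $b_\pm,b_0\ge0$\\ \hline
II & boundary-driven ASIP & $\theta=0$ & $a_0=b_0=0$;\ $a_\pm,b_\pm\ge0$\\ \hline
III & dynamic ASIP, two reservoirs & $\theta<0$ & $a_\pm=b_\pm=0$;\ $a_0,b_0\ge0$\\ \hline
IV & open (dynamic) ASEP & $\theta\le0$ & $a_0=b_0=0$;\ $a_-,b_+\ge0\ge a_+,b_-$\\ \hline
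\end{tabular}
\smallskip
\caption{Four regimes giving Markov generators.}\label{tab:regimes}
\end{table}

In regime IV we instead take $k_j=-N_j$ with $N_j$ a positive integer, restrict to $\zeta_j\le N_j$, and use $-L$ as the generator. For $\theta<0$ its bulk part is the generalized dynamic ASEP of \cite{GW1}. For $\theta=0$ and $N_j=1$ it is the usual open ASEP with four arbitrary boundary rates.

\subsection{Duality}
The dual process has heights $g_j$, occupation numbers $\xi_j$ and generator $\hat L$. It has the same $q$ and $\vec k$, any dynamic parameter $\hth$, and reservoirs
\[
\hat\ba=(a_+,\hat a_0,a_-),\qquad \hat\bb=(b_+,\hat b_0,b_-).
\]
We call two triples \emph{matched} if, like $\ba$ and $\hat\ba$, they differ at most in the middle entry. For a free parameter $v\in\C$ put
\[
U(s)=v+\frac{q^{-s}+\theta\hth q^s}{\kappa^2},\qquad V(s)=v+\frac{\theta q^{-s}+\hth q^s}{\kappa^2},
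\]
so that
\begin{equation}\label{eq:UV}
U(t+s)-V(t-s)=\br{s}\hbr{t}.
\end{equation}

In formulas for a single site or bond, $h,g,h',g'$ denote numbers. For $g'=g+k+2x$ with $x\in\Z_{\ge0}$, the 1-site duality function is
\begin{equation}\label{eq:d}
\begin{split}
d_k(h,g;h',g')=\sum_{m=0}^x\ &\prod_{i=0}^{m-1}\frac{\big(\mu_\theta(h'-k-2i)-\mu_\theta(h)\big)\big(\mu_\hth(g+k+2i)-\mu_\hth(g')\big)}{[i+1][k+i]}\\
&\times\prod_{i=m}^{x-1}V(g-h'+k+2i+1),
\end{split}
\end{equation}
and $d_k=0$ for $x=-1$. If $h'=h+k+2y$, the numerator in the first product equals
\begin{equation}\label{eq:num}
-[x-i][y-i]\br{h+y-i}\hbr{g+k+x+i}.
\end{equation}
Hence the sum stops at $m=\min(x,y)$ when $y\in\Z_{\ge0}$. In regime IV this shorter sum is the definition. We put
\[
P^v(h,g)=\prod_{j=1}^M d_{k_j}(h_{j-1},g_{j-1};h_j,g_j).
\]
Section \ref{sub:closed} identifies $P^v$ with the Askey--Wilson duality function of \cite{W}.

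We turn to the reservoirs. For a function $F$ of two numbers write $F=F(h,g)$, $F_\ep=F(h+2\ep,g)$ and $F^\delta=F(h,g+2\delta)$. For a matched pair $(\ba,\hat\ba)$ let
\[
p_\ep=\frac{\ep\,\ell^\ep_\theta(h;\ba)}{\br{h+\ep}},\qquad
r_\delta=\frac{\delta\,\ell^\delta_\hth(g;\hat\ba)}{\hbr{g+\delta}},\qquad
T_{\delta,\delta}=U(g+h+\delta),\qquad T_{-\delta,\delta}=V(g-h+\delta).
\]

\begin{Definition}
A function $F$ is \emph{$\sigma$-contiguous} for $(\ba,\hat\ba)$ at the point $(h,g)$ if, for both signs $\ep$,
\begin{align}
p_\ep(F_\ep-F)&=r_\sigma\big(T_{-\ep,\sigma}F^\sigma-F\big),\label{eq:a}\\
p_\ep\big(T_{\ep,\sigma}F_\ep-T_{\ep,-\sigma}F\big)&=r_{-\sigma}\big(F^{-\sigma}-T_{\ep,-\sigma}F\big).\label{eq:b}
\end{align}
A function that is $\sigma$-contiguous on a set is understood to be defined on that set and on the four neighbours of each of its points.
\end{Definition}

\begin{theorem}[Duality]\label{thm:main}\*
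\begin{enumerate}[label=(\roman*)]
\item Let $F$ be $(-)$-contiguous for $(\ba,\hat\ba)$ at all values of $(h_0,g_0)$, and let $G$ be $(+)$-contiguous for $(\bb,\hat\bb)$ at all values of $(h_M,g_M)$. At an end that is closed for both processes, take the function $1$. Then
\[
D(h,g)=F(h_0,g_0)\,P^v(h,g)\,G(h_M,g_M)
\]
satisfies $L_jD=\hat L_jD$ for $j=0,\dots,M$. In particular, $LD=\hat LD$.
\item Let $I,J$ be arithmetic progressions of step $2$, each with at least two elements. If all $p_\ep,r_\delta,T_{\ep,\delta}$ are finite and nonzero on $I\times J$, the $\sigma$-contiguous functions on $I\times J$ form a two-dimensional space. Such a function is determined by its values at any two points $(h,g),(h+2,g)$ of $I\times J$.
\end{enumerate}
\end{theorem}
\begin{proof} See Section \ref{sub:proofmain}. \end{proof}

For nonzero reservoirs in regimes I, III, and IV with $\theta,\hth\neq0$, the hypothesis of (ii) holds for all but countably many $v$. In regime I it holds for all $v>0$. The case $\theta=\hth=0$ is solved for all rates in Corollary \ref{cor:bessel}.

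\begin{remark}\label{rem:shift}\*
\begin{itemize}
\item Let $\theta=q^{2\lambda}$ and $\hth=q^{2\hat\lambda}$ with $\lambda,\hat\lambda\in\C$. Replace $h,g,v,a_0,\hat a_0$ by $h+\lambda$, $g+\hat\lambda$, $q^{-\lambda-\hat\lambda}v$, $q^{-\lambda}a_0$, $q^{-\hat\lambda}\hat a_0$, and multiply $F$ by $q^{\sigma(\lambda+\hat\lambda)g/2}$. This turns \eqref{eq:a}--\eqref{eq:b} into the same system with $\theta=\hth=1$. It changes $d_k$ by the corresponding factor $q^{-(\lambda+\hat\lambda)x}$.
\item One may take $\theta\ne0=\hth$. The open dynamic process is then dual to a non-dynamic one.
\end{itemize}
\end{remark}

For generic parameters there is a closed formula for the reservoir factors. Define
\[
\bc_\theta(k,h')=\big(q^{-k}\kappa^{-2},\,-\mu_\theta(h'),\,q^k\kappa^{-2}\big),\qquad\text{so that}\qquad
\ell_\theta^\ep\big(h;\bc_\theta(k,h')\big)=\mu_\theta(h+\ep k)-\mu_\theta(h').
\]
Contiguity is unaffected if both triples are multiplied by the same nonzero constant. So if $\theta\hth a_+a_-\ne0$, we may assume that $\theta=\hth=1$ and that the pair is $(\bc_1(k,h'),\bc_1(k,g'))$ with complex $k,h',g'$. Write
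\[
v=-\mu(\omega),\qquad c=k-h',\qquad E_\pm=\tfrac12(g+c+1\pm\omega),
\]
and let $\tau_m(h,g)=\phi_m(h)\gamma_m(g)$, where
\[
\phi_m(h)=\big[\tfrac{c+h}2\big]_m\big[\tfrac{c-h}2\big]_m,\qquad
\gamma_m(g)=\frac{\big[\tfrac{k+g+g'}2\big]_m\big[\tfrac{k+g-g'}2\big]_m}{\Gamma(1+m)\Gamma(k+m)\Gamma(E_++m)\Gamma(E_-+m)}.
\]

\begin{proposition}\label{prop:AW}
For generic parameters the series
\[
\Phi(h,g)=\sum_{n=0}^\infty\big(\tau_n(h,g)-\tau_{n+1-k}(h,g)\big)
\]
converges and is not identically zero. The function $\Phi(h,g)$ is $(+)$-contiguous and $\Phi(h,-g)$ is $(-)$-contiguous for $(\bc_1(k,h'),\bc_1(k,g'))$.
\end{proposition}

The proof is in Section \ref{sub:solutions}. The function $\Phi$ is a combination of two balanced $_4\varphi_3$ series, and it solves the Askey--Wilson difference equation \eqref{eq:AWeq} below.

\subsection{Completeness}
Call a duality function \emph{local} if $L_jD=\hat L_jD$ for every $j$. Equivalently, it remains a duality function when the bonds are given arbitrary speeds, the same in both processes. We regard functions of $(h,g)$ as functions of $(\zeta,\xi)$ when $h_0=g_0=0$.

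\begin{theorem}[Completeness]\label{thm:complete}\*
\begin{enumerate}[label=(\roman*)]
\item Let $M\ge2$, let all $k_j>0$, and let both ends be closed. Restrict to $|\zeta|=N$ and $|\xi|=N'$, and suppose that every particle can jump to each neighbouring site at a positive rate. Then the local duality functions form a space of dimension $\min(N,N')+1$, which is spanned by the functions $P^v$.
\item Let both processes be in regime I, with $\bb,\hat\bb\neq0$. For every sequence $(\psi_n)_{n\ge0}$ there is exactly one local duality function with $D(0,\xi)=\psi_{|\xi|}$, and all local duality functions arise in this way. On any finite set of pairs $(\zeta,\xi)$, each of them equals a linear combination of the functions $P^vG$ of Theorem \ref{thm:main} with $v>0$.
\end{enumerate}
\end{theorem}
\begin{proof} See Section \ref{sub:proofcomplete}. \end{proof}

For symmetric processes, Redig and Sau \cite{RS} classified self-duality functions of product form. Theorem \ref{thm:complete} assumes no product form.

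\section{Special cases and duality of expectations}\label{sec:special}
\subsection{Closed boundaries}\label{sub:closed}
On $|\xi|=N'$, the process $\mathrm{ASIP}_{\mathsf R}(q,\vec k,\rho)$ of \cite{W} is our closed process with $\hat\lambda=-\rho-|\vec k|-2N'$. Indeed, its height function is $h^+_{j+1}=-(\hat\lambda+g_j)$, and the rates agree because $[-s]=-[s]$.

Make the shift of Remark \ref{rem:shift}, and let $2\alpha=h-g'+k+1$. By \eqref{eq:sym} below,
\[
d_k=[\alpha+\tfrac\omega2]_x[\alpha-\tfrac\omega2]_x\rphis{4}{3}{q^{-2y},q^{2y+2h+2k},q^{-2x},q^{2x-2g'+2k}}{q^{2k},q^{2\alpha+\omega},q^{2\alpha-\omega}}{q^2,q^2}.
\]
The 1-site function in \cite[Theorem 2.9]{W}, with free parameter $q^\omega$, is this $_4\varphi_3$ with the prefactor $(q^{2\alpha+\omega};q^2)_x(q^{\omega-2\alpha};q^{-2})_y$. Its quotient by $d_k$ is
\[
(-1)^y(\kappa q^{\omega/2})^{x+y}\,\frac{\Psi(\alpha+y)}{\Psi(\alpha+x)},\qquad \Psi(s)=q^{-s(s-1)/2}\,\Gamma(s-\tfrac\omega2).
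\]
Since $2(\alpha+x)=h-g+1$ and $2(\alpha+y)=h'-g'+1$, the product of these quotients over the sites depends only on $|\zeta|$ and $|\xi|$. So Theorem \ref{thm:main} contains \cite[Theorem 2.9]{W}, with exceptional parameter values following by continuity.

\subsection{Boundary-driven ASIP and ASEP}
Let $\theta=a_0=b_0=0$. The rates then depend only on $\zeta$, and at the boundary they are
\begin{equation}\label{eq:bdrates}
\begin{aligned}
R_0^-&=\kappa a_-q^{-\zeta_1-1}[\zeta_1+k_1], &\qquad R_M^+&=\kappa b_+q^{\zeta_M+1}[\zeta_M+k_M] &&\quad\text{(injection)},\\
R_0^+&=\kappa a_+q^{1-\zeta_1-k_1}[\zeta_1], & R_M^-&=\kappa b_-q^{\zeta_M+k_M-1}[\zeta_M] &&\quad\text{(removal)}.
\end{aligned}
\end{equation}
We use Jackson's second $q$-Bessel function in the normalization
\[
J_\alpha(u)=\sum_{n=0}^\infty\frac{(\alpha q^{2n};q^2)_\infty}{(q^2;q^2)_n}\,q^{2n(n-1)}(-\alpha qu)^n,
\]
and we set $J_\infty(u)=(-qu;q^2)_\infty$.

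\begin{corollary}\label{cor:bessel}
Let $\ba,\bb\ne0$, let $w>0$ and put $u_j=wq^{-h_j-g_j}$. The boundary-driven ASIP (regime II) and ASEP (regime IV with $\theta=0$) are self-dual with respect to
\begin{equation}\label{eq:besselD}
D(h,g)=\frac{J_{a_-/a_+}(u_0)\,J_{b_-/b_+}(u_M)}{(-qu_M;q^2)_\infty}\prod_{j=1}^M\rphis{2}{1}{q^{-2\zeta_j},q^{-2\xi_j}}{q^{2k_j}}{q^2,-qu_{j-1}}.
\end{equation}
For the usual open ASEP, the $j$-th factor of the product is $1+q^{-1}\zeta_j\xi_ju_{j-1}$.
\end{corollary}
\begin{proof}
Take $\hth=\hat a_0=\hat b_0=0$ and $v=1/(w\kappa^2)$. Then $V=v$, and by \eqref{eq:num} the function $d_k$ is $v^x$ times the stated $_2\varphi_1$. With $u=wq^{-h-g}$ we have $T_{\delta,\delta}=v(1+q^{-\delta}u)$ and $p_\ep=r_\ep=\ep\kappa q^\ep a_\ep$.

Substitute $F=v^{-\sigma g/2}f(u)$. Relation \eqref{eq:a} for $\ep=\sigma$ and relation \eqref{eq:b} for $\ep=-\sigma$ hold identically. The other two both become
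\begin{equation}\label{eq:besseleq}
q^{-\sigma}a_{-\sigma}\big(f(q^{2\sigma}u)-f(u)\big)+q^\sigma a_\sigma\big((1+q^{-\sigma}u)f(q^{-2\sigma}u)-f(u)\big)=0.
\end{equation}
For $\sigma=-$ and $\alpha=a_-/a_+$, this says that the Taylor coefficients of $f$ satisfy
\[
(1-q^{2n})(1-\alpha q^{2n-2})f_n=-\alpha q^{4n-3}f_{n-1},
\]
which holds for $J_\alpha$. If $a_+=0$, it says $(1+qu)f(q^2u)=f(u)$, which holds for $J_\infty$. Finally, the substitution $f=J/(-qu;q^2)_\infty$ turns \eqref{eq:besseleq} with $\sigma=+$ into the equation for $J$ with $\sigma=-$. Now apply Theorem \ref{thm:main}(i).
\end{proof}

\subsection{Duality of expectations}
\begin{theorem}\label{thm:process}
In each of the following cases both processes are non-explosive, and
\[
\mathbb E_h\big[D(h(t),g)\big]=\mathbb E_g\big[D(h,g(t))\big]\qquad\text{for all }t\ge0,
\]
with both expectations absolutely convergent.
\begin{enumerate}[label=(\roman*)]
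\item Both processes are in regime I, $b_\pm>0$, $v>0$, and $D=P^vG$ is as in Theorem \ref{thm:main}.
\item The process is the boundary-driven ASIP with $a_+,b_+>0$ and $a_-\le q^2a_+$, and $D$ is \eqref{eq:besselD}.
\item The process is the boundary-driven ASEP with $a_+b_+\neq0$, and $D$ is \eqref{eq:besselD}.
\end{enumerate}
\end{theorem}
\begin{proof}
In all cases the rates $R_M^\pm$ are bounded. In (i) we have $R_0^\pm=0$. In (ii), \eqref{eq:bdrates} gives $R_0^--R_0^+\le a_+q^{1-k_1}$. So in these two cases $L(|\zeta|+|h_M|)$ is bounded above. The function $|\zeta|+|h_M|$ has finite sublevel sets, so there is no explosion. In (iii) all rates are bounded.

In Appendix \ref{app:growth} we prove that for some constant $C$,
\begin{equation}\label{eq:growth}
|D(h,g)|+|LD(h,g)|\le C^{1+|h_M|+|g_M|}.
\end{equation}
Run the two processes independently. The numbers of jumps of $h_M$ and $g_M$ are dominated by Poisson processes. Hence the supremum of the right-hand side of \eqref{eq:growth} over bounded time intervals is integrable. By Dynkin's formula and dominated convergence, $f(s,t)=\mathbb E\,D(h(s),g(t))$ is continuously differentiable, and $LD=\hat LD$ gives $\partial_sf=\partial_tf$. Therefore $f(t,0)=f(0,t)$.
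\end{proof}

\section{Contiguous relations and Askey--Wilson functions}\label{sec:contig}
\subsection{Structure of the relations}
By \eqref{eq:UV},
\begin{equation}\label{eq:ef}
e_\ep:=T_{\ep,+}-T_{\ep,-}=\ep\br{h+\ep}\hbr{g},\qquad
f_\delta:=T_{+,\delta}-T_{-,\delta}=\delta\br{h}\hbr{g+\delta}.
\end{equation}
The form of the reservoirs enters only through the identities
\begin{align}
\ell^+_\theta(h;\ba)-\ell^-_\theta(h;\ba)&=\kappa(a_+-a_-)\br{h},\label{eq:l1}\\
\ell^+_\theta(h;\ba)-\ell^-_\theta(h+2;\ba)&=\kappa(qa_+-q^{-1}a_-)\br{h+1}.\label{eq:l2}
\end{align}
The constants on the right are the same for two matched triples.

\begin{lemma}\label{lem:structure}\*
\begin{enumerate}[label=(\roman*)]
\item The quantity $S=e_\ep p_\ep-r_+T_{\ep,+}+r_-T_{\ep,-}$ does not depend on $\ep$. For either $\ep$, subtracting $T_{\ep,\sigma}$ times \eqref{eq:a} from \eqref{eq:b} gives
\begin{equation}\label{eq:c}
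r_{-\sigma}F^{-\sigma}=T_{+,\sigma}T_{-,\sigma}\,r_\sigma F^\sigma+\sigma SF.
\end{equation}
\item Suppose that $r_\sigma(g)\ne0$, and that \eqref{eq:a} holds at $(h,g)$ with sign $\ep$ and at $(h+2\ep,g)$ with sign $-\ep$. Then \eqref{eq:b} holds at $(h,g+2\sigma)$ with sign $\ep$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:ef}, the difference of the two expressions for $S$ is
\[
\hbr{g}\big(\ell_\theta^+(h;\ba)-\ell_\theta^-(h;\ba)\big)-\br{h}\big(\ell_\hth^+(g;\hat\ba)-\ell_\hth^-(g;\hat\ba)\big),
\]
which vanishes by \eqref{eq:l1}. The second claim follows by collecting terms.

(ii) Let $X,Y$ be the values of $F$ at $(h,g)$ and $(h+2\ep,g)$, and let $X',Y'$ be the values with $g$ replaced by $g+2\sigma$. Put $p=p_\ep(h)$, $r=r_\sigma(g)$ and $s=\kappa(qa_+-q^{-1}a_-)$. By \eqref{eq:l2}, $p_{-\ep}(h+2\ep)=s-p$ and $r_{-\sigma}(g+2\sigma)=s-r$. Also
\[
T:=T_{-\ep,\sigma}(h,g)=T_{\ep,-\sigma}(h,g+2\sigma),\qquad T':=T_{\ep,\sigma}(h+2\ep,g)=T_{\ep,\sigma}(h,g+2\sigma).
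\]
The hypotheses read
\[
p(Y-X)=r(TX'-X),\qquad (s-p)(X-Y)=r(T'Y'-Y).
\]
Subtracting gives $(r-s)(Y-X)=r(T'Y'-TX')$. Multiply the first hypothesis by $r-s$, substitute this, and divide by $r$. The result is $p(T'Y'-TX')=(s-r)(X-TX')$, as required.
\end{proof}

The next lemma is the duality relation on a single bond.

\begin{lemma}\label{lem:glue}
At a point $(h,g)$, let $F$ be $(-)$-contiguous for a matched pair $(\ba,\hat\ba)$, and let $G$ be $(+)$-contiguous for a matched pair $(\bb,\hat\bb)$. Then
\[
\sum_\ep\frac{\ell_\theta^\ep(h;\ba)\ell_\theta^\ep(h;\bb)}{\br{h}\br{h+\ep}}(F_\ep G_\ep-FG)
=\sum_\delta\frac{\ell_\hth^\delta(g;\hat\ba)\ell_\hth^\delta(g;\hat\bb)}{\hbr{g}\hbr{g+\delta}}(F^\delta G^\delta-FG).
\]
\end{lemma}
\begin{proof}
Write $p,r,S$ for the coefficients belonging to $G$, and $p',r',S'$ for those belonging to $F$. After multiplication by $\br{h}\hbr{g}$, the claim is that
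\begin{equation}\label{eq:E}
\sum_\ep\ep\,e_\ep p_\ep p'_\ep(F_\ep G_\ep-FG)-\sum_\delta\delta f_\delta r_\delta r'_\delta(F^\delta G^\delta-FG)
\end{equation}
vanishes. Put $u=r_+G^+$, $u'=r'_-F^-$, $\pi_\ep=p_\ep-r_+$ and $\pi'_\ep=p'_\ep-r'_-$. Relations \eqref{eq:a} and \eqref{eq:c} give
\begin{align*}
p_\ep G_\ep&=T_{-\ep,+}u+\pi_\ep G, & r_-G^-&=T_{+,+}T_{-,+}u+SG,\\
p'_\ep F_\ep&=T_{-\ep,-}u'+\pi'_\ep F, & r'_+F^+&=T_{+,-}T_{-,-}u'-S'F.
\end{align*}
The definition of $S$ gives
\begin{equation}\label{eq:epi}
e_\ep\pi_\ep=S+(r_+-r_-)T_{\ep,-},\qquad e_\ep\pi'_\ep=S'+(r'_+-r'_-)T_{\ep,+}.
\end{equation}
So \eqref{eq:E} is a linear combination of $uu'$, $u'G$, $uF$ and $FG$. We compute the four coefficients.

With $(t_1,t_2,t_3,t_4)=(T_{+,+},T_{+,-},T_{-,+},T_{-,-})$, the coefficient of $uu'$ is
\[
(t_1-t_2)t_3t_4-(t_3-t_4)t_1t_2-(t_1-t_3)t_2t_4+(t_2-t_4)t_1t_3=0.
\]
By \eqref{eq:epi}, the coefficients of $u'G$ and $uF$ are
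\[
\sum_\ep\ep\,e_\ep\pi_\ep T_{-\ep,-}+f_-S=-f_-S+f_-S=0,\qquad
\sum_\ep\ep\,e_\ep\pi'_\ep T_{-\ep,+}+f_+S'=-f_+S'+f_+S'=0.
\]
For $FG$, use $\pi_\ep\pi'_\ep-p_\ep p'_\ep=-(r'_-\pi_\ep+r_+\pi'_\ep+r_+r'_-)$, together with \eqref{eq:epi} and $e_+-e_-=f_+-f_-$. The coefficient is
\[
-r'_-(r_+-r_-)f_--r_+(r'_+-r'_-)f_+-r_+r'_-(f_+-f_-)+r_+r'_+f_+-r_-r'_-f_-=0.\qedhere
\]
\end{proof}

\subsection{Explicit solutions}\label{sub:solutions}
Both the polynomial and the non-polynomial solutions come from one telescoping identity.

\begin{lemma}\label{lem:tele}
In the setting of Proposition \ref{prop:AW}, write $\tau_m=\tau_m(h,g)$ and let
$W_m=\big(\mu(g+k+2m)-\mu(g')\big)\tau_m$. For $m\in\C$ and both signs $\ep$,
\begin{equation}\label{eq:tele}
p_\ep\big(\tau_m(h+2\ep,g)-\tau_m\big)-r_+\big(T_{-\ep,+}\tau_{m-1}(h,g+2)-\tau_m\big)=\frac{W_m-W_{m-1}}{[g+1]}.
\end{equation}
\end{lemma}
\begin{proof}
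The function $\tau_m$ is even in $h$, and $h\to-h$ interchanges the two signs. So we take $\ep=+$. By \eqref{eq:id1},
\[
[h+1]p_+=\big[\tfrac{h-c}2+k\big]\big[\tfrac{c+h}2\big],\qquad
[g+1]r_+=\mu(g+k)-\mu(g')=\big[\tfrac{k+g+g'}2\big]\big[\tfrac{k+g-g'}2\big],
\]
and $[\tfrac{c+h}2+m][\tfrac{c-h}2-1]-[\tfrac{c+h}2][\tfrac{c-h}2+m-1]=-[m][h+1]$. Hence
\begin{align*}
p_+\big(\phi_m(h+2)-\phi_m(h)\big)&=-[m]\big[\tfrac{h-c}2+k\big]\big[\tfrac{c+h}2+m-1\big]\phi_{m-1}(h)\\
&=[m]\big(\mu(c+m-1-k)-\mu(h+k+m-1)\big)\phi_{m-1}(h),\\
[g+1]r_+\gamma_{m-1}(g+2)&=[m][k+m-1]\gamma_m(g).
\end{align*}
Therefore $[g+1]$ times the left-hand side of \eqref{eq:tele} is $[m]\gamma_m\phi_{m-1}Z+(\mu(g+k)-\mu(g'))\tau_m$, where
\begin{align*}
Z&=[g+1]\big(\mu(c+m-1-k)-\mu(h+k+m-1)\big)-[k+m-1]\big(v+\mu(h-g-1)\big)\\
&=[g+k+m]\big(\mu(c+2m-2)-\mu(h)\big)-[k+m-1]\big(v+\mu(c+g+2m-1)\big).
\end{align*}
The second line uses \eqref{eq:id2} twice, centred at $h$ and at $c+2m-2$. Next,
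\[
\big(\mu(c+2m-2)-\mu(h)\big)\phi_{m-1}=\phi_m,\qquad v+\mu(c+g+2m-1)=[E_++m-1][E_-+m-1].
\]
So the first term of $Z$ contributes $[m][g+k+m]\tau_m=(\mu(g+k+2m)-\mu(g+k))\tau_m$, and the second contributes $-W_{m-1}$. The total is $W_m-W_{m-1}$.
\end{proof}

For $\theta=\hth=1$, the substitution $g\to-g$ interchanges $r_\delta$ with $r_{-\delta}$ and $T_{\ep,\delta}$ with $T_{\ep,-\delta}$. It therefore interchanges $(+)$-contiguous and $(-)$-contiguous functions. We refer to this as \emph{reflection}.

\begin{lemma}\label{lem:d}
Let $g'=g+k+2x$ with $x\in\Z_{\ge0}$, and let $h,h'$ be arbitrary. As a function of $(h,g)$, $d_k$ is $(+)$-contiguous for $(\bc_\theta(k,h'),\bc_\hth(k,g'))$. As a function of $(h',g')$, it is $(-)$-contiguous for $(\bc_\theta(k,h),\bc_\hth(k,g))$.
\end{lemma}
\begin{proof}
By continuity we may assume that the parameters are generic, and by Remark \ref{rem:shift} that $\theta=\hth=1$. This covers regime IV as well: there we keep $x,y\in\{0,\dots,N_j\}$ fixed as $k\to-N_j$, and every value of $d_k$ with a nonzero coefficient involves only terms with $m\le N_j$.

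By \eqref{eq:id1},
\begin{equation}\label{eq:dtau}
d_k=\Gamma(1)\Gamma(k)\Gamma(E_++x)\Gamma(E_-+x)\sum_{m=0}^x\tau_m .
\end{equation}
The prefactor does not depend on $(h,g)$, since $2(E_\pm+x)=g'-h'+1\pm\omega$. Sum \eqref{eq:tele} over $0\le m\le x$. As $\tau_{-1}=0$ and $W_x=0$, this gives \eqref{eq:a} for all $x\ge0$. Lemma \ref{lem:structure}(ii), applied at $g-2$, gives \eqref{eq:b}.

Sears' transformation \cite[(III.15)]{GR} states that, if $A+B+C-x+1=k+E_++E_-$, then
\[
[E_+]_x[E_-]_x\sum_{m=0}^x\frac{[-x]_m[A]_m[B]_m[C]_m}{[1]_m[k]_m[E_+]_m[E_-]_m}
\]
is invariant under $(B,C,E_\pm)\mapsto(k-B,\,k-C,\,1+A-x-E_\mp)$. For $A=\frac{c+h}2$, $B=x+g+k$ and $C=\frac{c-h}2$ this expression is $d_k$, and we obtain
\begin{equation}\label{eq:sym}
d_k(h,g;h',g')=d_k(h',-g';-h,-g).
\end{equation}
Since $\mu$ is even, the second assertion follows from the first by reflection.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:AW}]
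As a function of $m$, the term $\tau_m$ is a constant times $\prod_{i=1}^4\Gamma(s_i+m)/\Gamma(t_i+m)$, with $\sum_i t_i-\sum_i s_i=2$. The definition of $\Gamma$ shows that $q^{-2m}\tau_m$ has a limit as $\operatorname{Re}m\to\infty$. Hence the series converges, and $W_m$ has the same limit along $\Z_{\ge0}$ as along $1-k+\Z_{\ge0}$.

Sum \eqref{eq:tele} over each of these two progressions and subtract. The limits cancel, and $\tau_{-1}=\tau_{-k}=0$, so $\Phi$ satisfies \eqref{eq:a}. Lemma \ref{lem:structure}(ii) gives \eqref{eq:b}, and reflection gives the statement on $\Phi(h,-g)$. Finally, for $g'=g+k$ and otherwise generic parameters we have $\Phi=\tau_0\ne0$.
\end{proof}

\section{Proofs of duality and completeness}\label{sec:proofs}
\subsection{Duality}\label{sub:proofmain}
\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Only two factors of $D$ depend on $(h_j,g_j)$. The left one is $F$ if $j=0$ and $d_{k_j}$ otherwise. By assumption or by Lemma \ref{lem:d}, it is $(-)$-contiguous for the matched pair that defines $A_j^\ep$ and $\hat A_j^\ep$. The right one is $G$ if $j=M$ and $d_{k_{j+1}}$ otherwise. It is $(+)$-contiguous for the pair that defines $B_j^\ep$ and $\hat B_j^\ep$, since a common change of sign of the triples does not affect contiguity. Lemma \ref{lem:glue} now gives $L_jD=\hat L_jD$.

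(ii) For $g\in J$, let $\mathcal S_g$ be the space of functions that are $\sigma$-contiguous on the row $I\times\{g\}$. By Lemma \ref{lem:structure}(i), the four relations at a point are equivalent to \eqref{eq:c} together with both relations \eqref{eq:a}. They are also equivalent to \eqref{eq:c} together with both relations \eqref{eq:b}. Eliminating $F^\sigma$ from the relations \eqref{eq:a} gives the Askey--Wilson difference equation
\begin{equation}\label{eq:AWeq}
\sum_\ep\frac{\ell^\ep_\theta(h;\ba)\,T_{\ep,\sigma}}{\br{h}\br{h+\ep}}(F_\ep-F)=-\ell_\hth^\sigma(g;\hat\ba)F.
\end{equation}
This is a three-term recurrence in $h$ with nonzero outer coefficients. Given a solution, \eqref{eq:a} determines the row $g+2\sigma$, and \eqref{eq:c} determines the row $g-2\sigma$. So $\mathcal S_g$ has dimension two and is parametrized by two adjacent values in row $g$.

Suppose that $g_1=g+2\sigma\in J$, and let $F\in\mathcal S_g$. By Lemma \ref{lem:structure}(ii), relation \eqref{eq:b} holds at $(h,g_1)$ whenever $h$ and $h+2\ep$ lie in $I$. At an endpoint of $I$, the remaining relation \eqref{eq:b} defines the one missing value in row $g_1$. Then \eqref{eq:c} defines the row $g_1+2\sigma$. Thus $F$ has a unique compatible continuation in $\mathcal S_{g_1}$. The resulting linear map $\mathcal S_g\to\mathcal S_{g_1}$ retains the values on $I\times\{g\}$, so it is injective and hence bijective. Every element of one $\mathcal S_g$ therefore extends uniquely, in both directions, to $I\times J$.
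\end{proof}

\begin{remark}
A reservoir can also be replaced by a fictitious site, an idea used in \cite{BC} under Liggett's condition. If $a_+a_-b_+b_-\ne0$, write
\[
\ba=c_0\,\bc_\theta(k_0,h_{-1}),\qquad \bb=-c_M\,\bc_\theta(k_{M+1},h_{M+1})
\]
with complex parameters, and assume $[k_0+i][k_{M+1}+i]\neq0$ for all $i\in\Z_{\ge0}$. For $\theta=0$ we allow $q^{-h_{-1}}$ and $q^{-h_{M+1}}$ to vanish, as $d_k$ is then a polynomial in $q^{-h}$ and $q^{-h'}$. Lemma \ref{lem:d} does not require $y$ to be an integer. So the product $P^v$ over the sites $0,\dots,M+1$ satisfies
\[
LP^v=\big(c_0\hat L_0+\hat L_1+\dots+\hat L_{M-1}+c_M\hat L_M\big)P^v,
\]
where the $\hat L_j$ belong to the closed system on these $M+2$ sites. The operator on the right need not be Markov. However, it conserves the number of dual particles, so $L$ acts on these observables by finite matrices.
\end{remark}

\subsection{Completeness}\label{sub:proofcomplete}
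\begin{proof}[Proof of Theorem \ref{thm:complete}]
Let $\zeta^*=(N,0,\dots,0)$ in case (i) and $\zeta^*=0$ in case (ii). We first show that a local duality function is determined by $D(\zeta^*,\cdot)$.

Let $\mathcal E$ be the span of the functionals $f\mapsto[L_{j_1}\cdots L_{j_n}f](\zeta^*)$, $n\geq0$. On a set of states that differ only in $h_j$, the operator $L_j$ generates an irreducible birth and death chain. If evaluation at an endpoint of this chain lies in $\mathcal E$, then by induction so does evaluation at each of its states. Apply this for $j=1,\dots,M-1$ in case (i), and for $j=M,\dots,1$ in case (ii). It follows that all evaluations lie in $\mathcal E$. For local $D$ we have
\[
L_{j_1}\cdots L_{j_n}D=\hat L_{j_n}\cdots\hat L_{j_1}D.
\]
Hence each value $D(\zeta,\xi)$ is a finite linear combination of values $D(\zeta^*,\xi')$, with coefficients that do not depend on $D$. Below we write $V_i=V(2i+1)$, a monic linear polynomial in $v$.

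(i) The rates of $L_2,\dots,L_{M-1}$ vanish at $\zeta^*$. So $D(\zeta^*,\cdot)$ is annihilated by $\hat L_2,\dots,\hat L_{M-1}$, and by the maximum principle it depends only on $x=\xi_1$. The dimension is therefore at most $N'+1$, and by symmetry at most $N+1$.

At $\zeta^*$, the sites $j\ge2$ contribute only the term $m=0$ of \eqref{eq:d}. Multiplying the factors gives
\[
P^v(\zeta^*,\xi)=\sum_{m=0}^{\min(x,N)}\beta_{x,m}\prod_{i=m}^{N'-1}V_{i-N},\qquad
\beta_{x,m}=\prod_{i=0}^{m-1}\frac{-[x-i][N-i]\br{N-i}\hbr{k_1+x+i}}{[i+1][k_1+i]}.
\]
The products of the $V_{i-N}$ have distinct degrees in $v$. So the span of the functions $P^v(\zeta^*,\cdot)$ contains $x\mapsto\beta_{x,m}$ for every $m\le\min(N,N')$. We have $\beta_{x,m}=0$ for $x<m$. Also $\beta_{m,m}\ne0$, because each $\br{N-i}$ is a factor of a positive rate $R_1^-$ and each $\hbr{k_1+m+i}$ occurs in a denominator of $\hat R_1^+$. These $\min(N,N')+1$ functions are thus independent, which proves (i).

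(ii) All bulk rates vanish at $\zeta^*=0$, so in the same way $D(0,\xi)=\psi_{|\xi|}$ for some sequence $\psi$. For $D=P^vG$ this sequence is
\[
\psi_n=V_0\cdots V_{n-1}\,G(|\vec k|,|\vec k|+2n).
\]
Put $U_n=U(2|\vec k|+2n+1)$. Relation \eqref{eq:c} at $(|\vec k|,|\vec k|+2n)$ becomes
\begin{equation}\label{eq:psi}
r_-V_{n-1}\psi_{n-1}=r_+U_n\psi_{n+1}+S\psi_n\qquad(n\ge1).
\end{equation}
Here $r_\pm$ are nonzero and independent of $v$, and $S$ is a polynomial in $v$. For $v>0$, Theorem \ref{thm:main}(ii) and \eqref{eq:a} show that $\psi_0,\psi_1$ can be chosen freely. So every solution of \eqref{eq:psi} occurs.

We claim that these sequences, for all $v>0$ together, satisfy no relation $\sum_{n\le l}z_n\psi_n=0$ with $z_l\ne0$. This is clear for $l\le1$. For $l\ge2$, take the solution with $\psi_l=1$ and $\psi_{l-1}=0$. By \eqref{eq:psi}, each $\psi_n$ with $n<l$ is $U_{l-1}$ times a rational function of $v$ whose poles lie among the zeros of $V_0,\dots,V_{l-2}$. None of these is the zero of $U_{l-1}$, because \eqref{eq:UV} gives
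\[
U_{l-1}-V_i=\br{|\vec k|+l-1-i}\,\hbr{|\vec k|+l+i}>0\qquad(0\le i\le l-2).
\]
The supposed relation is an identity of rational functions of $v$. Evaluating it at the zero of $U_{l-1}$ gives $z_l=0$, which proves the claim.

Consequently, for any sequence $\psi$ and any $l$, some linear combination $D_l$ of the functions $P^vG$ has initial values $\psi_0,\dots,\psi_l$. By the first part of the proof, $D_l$ is independent of $l$ on any given finite set once $l$ is large. The pointwise limit is local, and it is the only local duality function with the sequence $\psi$.
\end{proof}

\appendix
\section{Growth of the duality functions}\label{app:growth}
We prove \eqref{eq:growth}. The constant $C\ge1$ does not depend on the states and may change from line to line.

\subsection{Dynamic ASIP with one reservoir}
Let $Q=q^{-2}$ and $\chi(n,n')=\sum_{l=0}^{n'-1}\max(n,l)$. This function is nondecreasing in $n$, and
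\begin{equation}\label{eq:chi}
\chi(n,n'+1)-\chi(n,n')=\max(n,n'),\qquad \chi(n+1,n'+1)-\chi(n,n')=n+n'+1.
\end{equation}

Write $G(n,n')$ for the value of $G$ at $(|\vec k|+2n,|\vec k|+2n')$. At this point
\[
p_\ep=\ep\kappa q^\ep b_\ep+O(Q^{-n}),\quad r_\ep=\ep\kappa q^\ep b_\ep+O(Q^{-n'}),\quad
T_{\delta,\delta}\asymp Q^{n+n'},\quad T_{-\delta,\delta}\asymp Q^{|n-n'|},
\]
and $|p_\ep|\asymp|r_\ep|\asymp1$. Hence
\[
S=(p_+-r_+)T_{+,+}-(p_+-r_-)T_{+,-}=O\big(Q^{\max(n,n')}\big).
\]
For $n'=0$ both outer coefficients in \eqref{eq:AWeq} are of order one, so $|G(n,0)|\le C^{1+n}$. Relation \eqref{eq:a} then gives $|G(n,1)|\le C^{1+n}Q^{-n}$. By \eqref{eq:c},
\[
|G(n,n'+1)|\le CQ^{-\max(n,n')}|G(n,n')|+CQ^{-2\max(n,n')}|G(n,n'-1)|.
\]
Induction on $n'$, using \eqref{eq:chi}, yields
\begin{equation}\label{eq:Gbound}
|G(n,n')|\le C^{1+n+n'}Q^{-\chi(n,n')}.
\end{equation}

Next consider a site with $\zeta_j=y$ and $\xi_j=x$, and with $n$ particles and $n'$ dual particles to its left. Take the term $m\le\min(x,y)$ in \eqref{eq:d}. By \eqref{eq:num}, the $i$-th factor of the first product is $O(Q^{n+n'+x+y-2i-1})$. By \eqref{eq:chi} these exponents add up to
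\[
\chi(n+y,n'+x)-\chi(n+y-m,n'+x-m).
\]
The $i$-th factor of the second product is $O(Q^{|n'+i-n-y|})$, and $|n'+i-n-y|\le\max(n+y-m,\,n'+i-m)$. These exponents add up to at most $\chi(n+y-m,n'+x-m)-\chi(n,n')$. Therefore
\[
|d_{k_j}|\le C^{1+x}Q^{\chi(n+y,n'+x)-\chi(n,n')}.
\]
The product over the sites telescopes, and with \eqref{eq:Gbound} we get $|D|\le C^{1+|\zeta|+|\xi|}$. All rates are at most $C^{1+|\zeta|}$, so $LD$ satisfies a bound of the same form.

\subsection{Boundary-driven ASIP and ASEP}
Start with ASIP. Define $s_j\ge0$ by $q^{-2s_j}=\max(1,u_j)$, and put $s_{-1}=0$. Then $s_{j-1}\le s_j\le C(1+|h_M|+|g_M|)$. Say that a sum $\sum_{m\ge0}t_m$ has \emph{level $j$} if
\[
|t_m|\le C^{m+1}q^{2m^2-2ms_j}=C^{m+1}q^{((s_j-2m)^2-s_j^2)/2}
\]
and if, for $j\ge1$, $t_m=0$ whenever $2m>\zeta_j+\xi_j+1$. Such a sum is bounded by
\begin{equation}\label{eq:level}
C^{1+s_j}q^{-(s_j^2-s_{j-1}^2)/2}.
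\end{equation}
If $s_{j-1}=0$, this follows by summing the Gaussian in $m$. Otherwise $s_j-s_{j-1}=\zeta_j+\xi_j+k_j$. The nonzero terms then have $s_j-2m\ge s_{j-1}-1$, so $(s_j-2m)^2\ge s_{j-1}^2-2s_{j-1}$, and \eqref{eq:level} follows again.

Let $D_0=J_{a_-/a_+}(u_0)$, and let $D_j$ be the $j$-th $_2\varphi_1$ in \eqref{eq:besselD}. Since $|(q^{-2y};q^2)_m|\le q^{m(m-1)-2ym}$, the $m$-th term of $D_j$ is at most $C^{m+1}q^{2m^2}u_j^m$ in absolute value. So $D_j$ has level $j$. In the same way $|J_{b_-/b_+}(u_M)|\le C^{1+s_M}q^{-s_M^2/2}$, while
\[
(-qu_M;q^2)_\infty\ge\max_{n\ge0}q^{n^2}u_M^n\ge q^{1-s_M^2}.
\]
The quadratic exponents cancel in the product, so $|D|\le C^{1+s_M}$. This also bounds $L_MD$, whose rates are bounded.

For $j<M$ the rates satisfy $R_j^\ep\le Cq^{-2\zeta_{j+1}}$. Let a prime denote the value after a jump of $h_j$, and let $\Delta$ denote the increment. Then
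\[
\Delta(D_jD_{j+1})=D_j'\,\Delta D_{j+1}+D_{j+1}\,\Delta D_j .
\]
The sum $D_j'$ has level $j$. So does $\Delta D_j/u_j$, because the terms with $m=0$ cancel. Moreover $q^{-2\zeta_{j+1}}u_j\le u_M$. Finally, the identity
\[
q^{2m}(q^{-2y-2};q^2)_m-(q^{-2y};q^2)_m=(q^{2m}-1)(q^{-2y};q^2)_{m-1},
\]
with $y=\zeta_{j+1}$ or $y=\zeta_{j+1}-1$, shows that $q^{-2\zeta_{j+1}}\Delta D_{j+1}$ has level $j+1$. Hence $|L_jD|\le C^{1+s_M}$.

For ASEP, all rates and all differences $s_j-s_M$ are bounded, and the $_2\varphi_1$ are polynomials of bounded degree. The bounds above for the two $q$-Bessel functions and for $(-qu_M;q^2)_\infty$ then give \eqref{eq:growth} directly.

\begin{thebibliography}{99}
\bibitem{BC} G. Barraquand, I. Corwin, \emph{Markov duality and Bethe ansatz formula for half-line open ASEP}, arXiv:2212.07349.
\bibitem{Bo} A. Borodin, \emph{Symmetric elliptic functions, IRF models, and dynamic exclusion processes}, J. Eur. Math. Soc. 22 (2020).
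\bibitem{BoCo} A. Borodin, I. Corwin, \emph{Dynamic ASEP, duality, and continuous $q^{-1}$-Hermite polynomials}, Int. Math. Res. Not. (2020).
\bibitem{CCF} G. Carinci, F. Casini, C. Franceschini, \emph{Duality for a boundary driven asymmetric model of energy transport}, arXiv:2309.17349.
\bibitem{CFG} G. Carinci, C. Franceschini, W. Groenevelt, \emph{$q$-Orthogonal dualities for asymmetric particle systems}, arXiv:2003.07837.
\bibitem{CGRS} G. Carinci, C. Giardin\`a, F. Redig, T. Sasamoto, \emph{Asymmetric stochastic transport models with $\mathcal U_q(\mathfrak{su}(1,1))$ symmetry}, J. Stat. Phys. 163 (2016).
\bibitem{FGLV} R. Frassek, J. de Gier, J. Li, F. Verstraete, \emph{Intertwining Markov processes via matrix product operators}, arXiv:2603.09928.
\bibitem{GR} G. Gasper, M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.
\bibitem{Gr} W. Groenevelt, \emph{Multivariate Askey--Wilson functions and overlap coefficients}, arXiv:2504.09735.
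\bibitem{GW1} W. Groenevelt, C. Wagenaar, \emph{A generalized dynamic asymmetric exclusion process: orthogonal dualities and degenerations}, arXiv:2306.12318.
\bibitem{GW2} W. Groenevelt, C. Wagenaar, \emph{Quantum algebra approach to univariate and multivariate rational functions of $q$-Racah type}, arXiv:2507.13483.
\bibitem{IR} M.E.H. Ismail, M. Rahman, \emph{The associated Askey--Wilson polynomials}, Trans. Amer. Math. Soc. 328 (1991).
\bibitem{KM} E.G. Kalnins, W. Miller, \emph{Symmetry techniques for $q$-series: Askey--Wilson polynomials}, Rocky Mountain J. Math. 19 (1989).
\bibitem{KS} E. Koelink, J.V. Stokman, \emph{The Askey--Wilson function transform}, Int. Math. Res. Not. (2001).
\bibitem{Ku1} J. Kuan, \emph{Algebraic symmetry and self-duality of an open ASEP}, Math. Phys. Anal. Geom. 24 (2021).
\bibitem{Ku2} J. Kuan, \emph{Two dualities: Markov and Schur--Weyl}, arXiv:2006.13879.
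\bibitem{Oh} J. Ohkubo, \emph{On dualities for SSEP and ASEP with open boundary conditions}, arXiv:1606.05447.
\bibitem{RS} F. Redig, F. Sau, \emph{Factorized duality, stationary product measures and generating functions}, arXiv:1702.07237.
\bibitem{Sch} G.M. Sch\"utz, \emph{A reverse duality for the ASEP with open boundaries}, arXiv:2211.02844.
\bibitem{W} C. Wagenaar, \emph{Dynamic generalizations of the Asymmetric Inclusion Process, Asymmetric Brownian Energy Process and their Dualities}, arXiv:2502.12709.
\end{thebibliography}
\end{document}
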